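\documentclass[10pt,aps,prd,amsmath,amssymb,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\arraystretch}{1.5}

\begin{document}

\title{How strongly does the tensor glueball decay into vector mesons?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The tensor glueball is still unidentified, and predictions for its $\rho\rho/\pi\pi$ decay ratio range from about 10 to about 100. For a class of chiral models with complete towers of (axial-)vector mesons, we prove optimal upper and lower bounds on this ratio. For four standard backgrounds and any monotonic glueball profile they involve only masses, and read $6.4\le\rho\rho/\pi\pi\le25.7$ at 2210 MeV. In the extended Linear Sigma Model we show that the published value 55 should read 3.7. Completing its Lagrangian, we find a coupling-independent relation among the $\pi\pi$, $\rho\rho$, and $a_1\pi$ modes. In all these models the spin-singlet part of the $\phi\phi$ mode is below 7\%. The data then disfavor $f_2(2300)$ and $f_2(2340)$ as pure glueballs, and no longer single out $f_2(1950)$.
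\end{abstract}

\maketitle

\section{Introduction}
\noindent
Gluons carry color and can bind to each other. The resulting glueballs are well established in Yang-Mills theory, but their identification among observed resonances remains open \cite{Chevalier}. Lattice QCD puts the lightest $J^{PC}=2^{++}$ state near 2.4 GeV \cite{Lattice}, and an analysis of radiative $J/\psi$ decays finds a tensor enhancement at 2210 MeV \cite{Klempt}. Since many $f_2$ resonances populate this region, one must rely on decay patterns.

Flavor symmetry relates the decays into two pseudoscalars ($PP$) to each other, and likewise those into two vectors ($VV$) \cite{Giacosa05}. The relative size of the two groups requires dynamics. Vereijken, Jafarzade, Piotrowska, and Giacosa \cite{VJPG} derived it from one operator of the extended Linear Sigma Model (eLSM). They quoted $\rho\rho/\pi\pi\simeq55$ at 2210 MeV, uncertain by a factor of two, and selected $f_2(1950)$ as the best candidate (see also \cite{Review}). The Witten-Sakai-Sugimoto (WSS) model gives a ratio of about 10 \cite{BPR,HLR}. More recently, a Fierz analysis at the $f_2(2340)$ mass found $VV$ dominance \cite{Tan}, and a constituent-gluon calculation gave a ratio of order 100 at 2.4 GeV \cite{Qian}. Another constituent approach favors $f_2(2150)$ and $f_2(2300)$ \cite{Buisseret}.

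Each of these ratios rests on one operator, one background, or one type of wave function. In this work we determine what holds when such choices are left free. The results are:
\begin{itemize}
\item optimal two-sided bounds on the $VV/\pi\pi$ ratios, Eq.~\eqref{main}, valid for infinitely many chiral models, including the WSS model;
\item an optimal bound on the spin-singlet fraction of each $VV$ mode, Eq.~\eqref{singlet}, valid for all couplings;
\item a correction of the $VV/\pi\pi$ ratios of Ref.~\cite{VJPG} by a factor 15, and a relation that survives when the omitted operators are restored, Eq.~\eqref{sumrule}.
\end{itemize}
To our knowledge these statements are new. They concern chiral models at tree level and are not theorems about QCD.

Sec.~\ref{sec2} introduces the models and decay rates. Sec.~\ref{sec3} derives the results and compares them with data. Their scope is discussed in Sec.~\ref{sec4}, and Sec.~\ref{sec5} concludes.

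\section{Chiral models and couplings}
\label{sec2}

\subsection{Meson fields}
\noindent
We consider two realizations of chiral symmetry.
\begin{itemize}
\item The eLSM \cite{Parganlija} contains the nonets $\Phi=S+iP$, $L_\mu=V_\mu+A_\mu$, and $R_\mu=V_\mu-A_\mu$, with $D_\mu\Phi=\partial_\mu\Phi-ig_1(L_\mu\Phi-\Phi R_\mu)$. After condensation, the pseudoscalar part of $D_\mu\Phi$ is $\partial_\mu P-\mu_PA_\mu$ to first order in the fields, where $\mu_P$ is proportional to the condensates. The $A$-$P$ mixing is removed by
\begin{equation}
P\to Z_PP,\qquad A_\mu\to A_\mu+y_P\,\partial_\mu P,\qquad y_P:=Z_Pw_P,\qquad \mu_Pw_P=1-Z_P^{-2}.
\label{shift}
\end{equation}
We keep the inputs of Ref.~\cite{VJPG}: $Z_P=1.709,\,1.604,\,1.539$ and $w_P=0.683,\,0.611,\,0.554$ GeV$^{-1}$ for $P=\pi$ (or $\eta_N$), $K$, $\eta_S$. The $\eta$-$\eta'$ mixing angle is $\beta_P=-43.4^\circ$.

\item In the \emph{tower models} \cite{SonStephanov,HirnSanz,SS}, the pseudoscalars and all (axial-)vector excitations are modes of a five-dimensional Yang-Mills field. We choose the fifth coordinate $z$ so that the pion wave function is constant, with the ultraviolet boundary at $z=0$ and the infrared end at $z=1$. For each real flavor component of the vector and axial fields, the quadratic Lagrangian is
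\begin{equation}
\mathcal L_0=\int_0^1dz\,\Big[\tfrac12F_{\mu z}F^{\mu}{}_{z}-\tfrac14W(z)F_{\mu\nu}F^{\mu\nu}\Big].
\label{L5}
\end{equation}
The background enters only through the function $W>0$. The lowest vector mode $\psi$ and the lowest axial-vector mode $\chi$ are positive inside the interval and obey
\begin{equation}
-\psi''=m_\rho^2W\psi,\quad\psi(0)=\psi'(1)=0;\qquad
-\chi''=m_a^2W\chi,\quad\chi(0)=\chi(1)=0,
\label{modes}
\end{equation}
with $\int W\psi^2=\int W\chi^2=1$. We allow any $W$ that is continuously differentiable on $(0,1]$ and satisfies
\begin{equation}
0\le p(z):=-\frac{zW'(z)}{W(z)}\le2-\kappa\qquad\text{for some }0<\kappa\le1.
\label{hypW}
\end{equation}
The standard backgrounds belong to this class, see Table~\ref{tab1}.
\end{itemize}

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}\hline
Background & $W(z)\propto$ & $p(z)$ & $\kappa$\\\hline\hline
Flat \cite{SonStephanov} & $1$ & $0$ & $1$\\\hline
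``cosh'' \cite{SonStephanov} & $1/[z(2-z)]$ & $2(1-z)/(2-z)$ & $1$\\\hline
AdS slice \cite{HirnSanz} & $1/z$ & $1$ & $1$\\\hline
WSS \cite{SS}, $\theta=\pi z/2$ & $(\sin\theta)^{-4/3}$ & $\frac43\theta\cot\theta$ & $2/3$\\\hline
\end{tabular}
\caption{Examples of tower models. For the WSS background we show below that the bounds also hold with $\kappa=1$.}
\label{tab1}
\end{table}

\subsection{Interaction terms}
\noindent
The glueball field $G^{\mu\nu}$ is a transverse and traceless chiral singlet of mass $M$. In both frameworks the relevant vertices are, for each real flavor component,
\begin{equation}
\mathcal L_G=\tfrac12G^{\mu\nu}\big(g_P\,\partial_\mu P\,\partial_\nu P+c\,m_V^2V_\mu V_\nu-b\,V_{\mu\alpha}V_\nu{}^{\alpha}\big)+g_am_a\,G^{\mu\nu}a_{1\mu}\partial_\nu\pi ,
\label{Leff}
\end{equation}
where $V_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu$. The special case $g_P=b=c$, $g_a=0$ is the coupling to the energy-momentum tensor, known from tensor meson dominance \cite{Renner}.

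In the eLSM, the kinetic and mass terms are built from $L_\mu$, $R_\mu$, their field strengths, and $D_\mu\Phi$. Three single-trace bilinears of these objects couple to an undifferentiated $G^{\mu\nu}$ while respecting chiral symmetry and parity:
\begin{equation}
\mathcal L=G^{\mu\nu}\,\Tr\Big[\frac{\lambda_1}{2}(L_\mu L_\nu+R_\mu R_\nu)+\lambda_2(D_\mu\Phi)^\dagger D_\nu\Phi-\frac{\lambda_3}{2}(L_{\mu\alpha}L_\nu{}^\alpha+R_{\mu\alpha}R_\nu{}^\alpha)\Big].
\label{Lelsm}
\end{equation}
Of these, Ref.~\cite{VJPG} retains only the first. The shift \eqref{shift} turns $\partial_\mu P-\mu_PA_\mu$ into $\partial_\mu P/Z_P-\mu_PA_\mu$. Hence, with $b$ and $c$ referring to the $\rho$ meson,
\begin{equation}
g_P=\lambda_1y_P^2+\frac{\lambda_2}{Z_P^2},\qquad
c=\frac{\lambda_1}{m_\rho^2},\qquad b=\lambda_3,\qquad
g_am_a=\lambda_1y_\pi-\lambda_2\frac{Z_\pi^2-1}{Z_\pi^2y_\pi}.
\label{celsm}
\end{equation}

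In the tower models the glueball is a metric fluctuation with a profile $T(z)$, following Refs.~\cite{KLS,HTT,BPR}. It couples through $\frac12G^{\mu\nu}\int dz\,T\,(F_{\mu z}F_{\nu z}-WF_{\mu\alpha}F_\nu{}^\alpha)$, which gives the flavor-independent overlaps
\begin{equation}
g_\pi=\int_0^1T,\qquad b=\int_0^1TW\psi^2,\qquad c=\frac1{m_\rho^2}\int_0^1T\psi'^2,\qquad g_a=-\frac1{m_a}\int_0^1T\chi'.
\label{overlap}
\end{equation}
Our only assumption on the profile is that
\begin{equation}
T\text{ is bounded, nonnegative, and nondecreasing.}
\label{hypT}
\end{equation}
This is automatic for the ground state of a wave equation $(\alpha T')'=-M^2\beta T$ with positive weights and $\alpha T'=0$ at $z=1$. That state has no nodes, so $\alpha T'=M^2\int_z^1\beta T\ge0$.

We now evaluate the rates. In the glueball rest frame, let the decay momentum $k$ point along the 3-axis, and let $\epsilon_{ij}$ be the glueball polarization. For two vectors of mass $m$, energy $E=M/2$, and rest-frame polarizations $\xi,\xi'$, the amplitude is
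\begin{equation}
\mathcal M=\mathcal A_0\,\epsilon_{33}\xi_3\xi_3'+\mathcal A_1\,\epsilon_{33}\xi_a\xi_a'+\mathcal A_2\,\epsilon_{3a}(\xi_3\xi_a'+\xi_a\xi_3')+\mathcal A_3\,\hat\epsilon_{aa'}\xi_a\xi'_{a'},
\label{amp}
\end{equation}
where $a,a'=1,2$ and $\hat\epsilon_{aa'}=\epsilon_{aa'}+\frac12\delta_{aa'}\epsilon_{33}$. The sum of $|\mathcal M|^2$ over all polarizations defines a norm,
\begin{equation}
\|\mathcal A\|^2=\tfrac23|\mathcal A_0|^2+\tfrac43|\mathcal A_1|^2+2|\mathcal A_2|^2+2|\mathcal A_3|^2 .
\end{equation}
The vertex \eqref{Leff} contracts $\epsilon_{ij}$ with $c\,m^2V_iV_j-b\,(\mathcal E_i\mathcal E_j+\mathcal B_i\mathcal B_j)$. For an outgoing vector of momentum $\vec k$, the potential and the electric and magnetic fields are
\[
\vec V=\vec\xi_\perp+\frac Em\xi_3\hat e_3,\qquad \vec{\mathcal E}=-i(E\vec\xi_\perp+m\xi_3\hat e_3),\qquad \vec{\mathcal B}=-i\vec k\times\vec\xi .
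\]
Substitution gives
\begin{equation}
\mathcal A=c\,u+b\,v,\qquad u=\big(E^2,-\tfrac12m^2,Em,m^2\big),\qquad v=\big(m^2,-\tfrac12m^2,Em,2E^2-m^2\big),
\label{uv}
\end{equation}
with
\begin{equation}
\|u\|^2=\tfrac13(2E^4+6E^2m^2+7m^4),\quad (u,v)=\tfrac53m^2(4E^2-m^2),\quad \|v\|^2=8E^4-6E^2m^2+3m^4.
\label{gram}
\end{equation}
Up to phases, the $PP$ amplitude is $g_Pk^2\epsilon_{33}$ and the $a_1\pi$ amplitude is $g_ak(E_{a_1}\epsilon_{33}\xi_3+m_a\epsilon_{3a}\xi_a)$. Therefore
\begin{equation}
\Gamma_{PP}=\frac{n_P\,g_P^2k_P^5}{120\pi M^2},\qquad
\Gamma_{VV}=\frac{n_Vk_V\|\mathcal A\|^2}{80\pi M^2},\qquad
\Gamma_{a_1\pi}=\frac{g_a^2k_a^3(5m_a^2+2k_a^2)}{40\pi M^2}.
\label{rates}
\end{equation}
Here $n=3,4,1$ counts the real fields in the isovector, kaonic, and isoscalar channels. The $VV$ rate has the same form as that of a massive graviton \cite{LPS}.

All numbers below follow by inserting physical masses into these closed formulas. We use $m_\pi,m_K,m_\eta,m_{\eta'}=138,\,496,\,548,\,958$ MeV and $m_\rho,m_\omega,m_{K^*},m_\phi,m_a=775,\,783,\,892,\,1019,\,1230$ MeV.

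\section{Results for the decay ratios}
\label{sec3}

\subsection{Two-sided bounds in the tower models}
\noindent
Our main result is the following. \emph{For every background satisfying \eqref{hypW} and every nonzero profile satisfying \eqref{hypT},}
\begin{equation}
\boxed{\;\kappa^2R_V\le\frac{\Gamma_{VV}}{\Gamma_{\pi\pi}}\le4R_V,\qquad
R_V:=\frac{n_Vk_V\,(M^4-3M^2m_V^2+6m_V^4)}{4k_\pi^5}\;}
\label{main}
\end{equation}
\emph{and}
\begin{equation}
\frac{\Gamma_{a_1\pi}}{\Gamma_{\pi\pi}}\le2Q,\qquad Q:=\frac{k_a^3(5m_a^2+2k_a^2)}{k_\pi^5}.
\label{maina}
\end{equation}
\emph{Neither constant in Eq.~\eqref{main} can be improved under these assumptions. For all backgrounds of Table~\ref{tab1} one may set $\kappa=1$.}

We first prove the inequalities
\begin{equation}
c\ge0,\qquad b+c\le2g_\pi,\qquad b\ge\kappa g_\pi,\qquad 0\le g_a\le\sqrt2\,g_\pi .
\label{ineq}
\end{equation}
They are linear in $T$. Every admissible $T$ is a positive superposition of steps $\Theta(z-s)$ with $0\le s<1$, so it suffices to treat one step. Define
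\[
B(s)=\int_0^sW\psi^2,\qquad C(s)=\frac{1}{m_\rho^2}\int_0^s\psi'^2 .
\]
For a step, $g_\pi=1-s$, $b=1-B(s)$, and $c=C(1)-C(s)\ge0$.

By Eq.~\eqref{modes}, $\psi$ is concave and nondecreasing, and $\psi(s)\ge s\psi'(s)$. Moreover, $\psi(z)\psi'(z)\le\int_0^z\psi'^2$ tends to zero as $z\to0$. Integration by parts then yields
\begin{equation}
C(s)=B(s)+\frac{\psi(s)\psi'(s)}{m_\rho^2}\ge B(s)+sC'(s),
\label{CB}
\end{equation}
and in particular $C(1)=B(1)=1$.
\begin{itemize}
\item \emph{Upper bound.} The density $e:=B'+C'=W\psi^2+\psi'^2/m_\rho^2$ obeys
\begin{equation}
e'=W'\psi^2=-\frac{p}{z}B'\le0,\qquad\int_0^1e=2 .
\label{eprime}
\end{equation}
The average of a nonincreasing function over $(s,1)$ cannot exceed its average over $(0,1)$. Thus $b+c=\int_s^1e\le2(1-s)=2g_\pi$.

\item \emph{Lower bound.} Eq.~\eqref{eprime} gives the virial identity $(ze)'=e-pB'$. Since $ze(z)\le\int_0^ze$ vanishes at the origin,
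\begin{equation}
sB'(s)+sC'(s)=B(s)+C(s)-\int_0^spB'\ \ge\ C(s)+(\kappa-1)B(s).
\label{virial}
\end{equation}
Combining this with Eq.~\eqref{CB} gives $sB'\ge\kappa B$. Hence $B(s)/s^\kappa$ is nondecreasing, and $B(s)\le s^\kappa\le1-\kappa(1-s)$. This is $b\ge\kappa g_\pi$.

\item \emph{Axial mode.} For a step, $g_a=\chi(s)/m_a\ge0$. The concave function $\chi$ lies below its tangent at $z=1$, so $\chi(s)\le(1-s)|\chi'(1)|$. The density $W\chi^2+\chi'^2/m_a^2$ is again nonincreasing with integral 2. Its value at $z=1$ is therefore at most 2, which means $|\chi'(1)|\le\sqrt2\,m_a$.
\end{itemize}
This proves Eq.~\eqref{ineq}. Above threshold, Eq.~\eqref{gram} gives $(u,v)>0$ and $\|v\|^2-\|u\|^2=\frac23k^2(11E^2-m^2)>0$. Consequently
\begin{equation}
\kappa g_\pi\|v\|\le b\|v\|\le\|cu+bv\|\le(b+c)\|v\|\le2g_\pi\|v\| .
\end{equation}
Eqs.~\eqref{main} and \eqref{maina} now follow from Eq.~\eqref{rates}.

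For optimality, take $W\propto z^{-p}$ with constant $p$. At $s=1$ we have $C'(1)=0$, and the equality in Eq.~\eqref{virial} gives $B'(1)=2-p$. For a step with $s\to1$, then, $c/g_\pi\to0$ and $b/g_\pi\to2-p$. The choices $p=0$ and $p=2-\kappa$ approach the two ends of Eq.~\eqref{main}.

It remains to show that $b\ge g_\pi$ in the WSS background. With dots denoting $\theta$ derivatives, its mode equation is $-\ddot\psi=\Lambda\psi/f^2$, where $f=(\sin\theta)^{2/3}$. The lowest eigenvalue is known to be $\Lambda=0.669>2/3$ \cite{SS,BPR}. We use a Sturm comparison with $f$, which satisfies
\[
-\ddot f=\frac{U}{f},\qquad U=\frac{2}{9f}+\frac49f^2 .
\]
The function $U$ is convex in $f$, diverges as $f\to0$, and equals $2/3$ at $f=1$. Thus $U-\Lambda$ changes sign exactly once, from positive to negative. The Wronskian $\dot\psi f-\psi\dot f$ has derivative $(U-\Lambda)\psi/f$. It vanishes at $\theta=\pi/2$, and also at $\theta=0$, where $\psi\propto\theta$. It is therefore nonnegative. Hence $B'\propto(\psi/f)^2$ is nondecreasing and $B(s)\le s$, as required.

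Table~\ref{tab2} shows the resulting intervals. At each mass listed, the $VV$ modes exceed the $PP$ modes by at least a factor six. No value of $Z_\pi$ or of any coupling enters.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
Ratio & $M=1936$ MeV & $M=2210$ MeV & $M=2400$ MeV\\\hline\hline
$\rho\rho/\pi\pi$ & 5.1--20.4 & 6.4--25.7 & 7.1--28.5\\\hline
$K^*\bar K^*/\pi\pi$ & 4.1--16.6 & 6.6--26.3 & 7.7--31.0\\\hline
$\omega\omega/\pi\pi$ & 1.7--6.6 & 2.1--8.4 & 2.3--9.4\\\hline
$\phi\phi/\pi\pi$ & closed & 1.0--4.1 & 1.4--5.7\\\hline
$a_1\pi/\pi\pi$ & $\le3.7$ & $\le4.7$ & $\le5.1$\\\hline
$K\bar K/\pi\pi$ & 0.66 & 0.79 & 0.86\\\hline
$\eta\eta/\pi\pi$ & 0.134 & 0.171 & 0.192\\\hline\hline
all $VV$/all $PP$ & 6.1--24 & 8.2--33 & 9.0--36\\\hline
\end{tabular}
\caption{Decay ratios in tower models with $\kappa=1$, rounded to the last digit shown.}
\label{tab2}
\end{table}

\subsection{The spin-singlet fraction}
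\noindent
The next result uses only the form \eqref{Leff} of the vertex. \emph{For arbitrary complex $b$ and $c$, the fraction of a $VV$ mode in the wave $^1D_2$ (total spin zero) obeys}
\begin{equation}
\frac{\Gamma_{VV}(^1D_2)}{\Gamma_{VV}}\le F(x):=\frac{8x^2-6x+3}{24x^2+102x+19},\qquad x=\frac{M^2}{4m_V^2},
\label{singlet}
\end{equation}
\emph{and equality is attained.}

The spin-zero state is $\delta_{ij}/\sqrt3$. By Eqs.~\eqref{amp} and \eqref{uv}, its amplitude is $\epsilon_{33}(\mathcal A_0+2\mathcal A_1)/\sqrt3=\epsilon_{33}\,ck^2/\sqrt3$, independently of $b$. It contributes $\frac29|c|^2k^4$ to $\|\mathcal A\|^2$.

Now write $\mathcal A=(b+c)v+ck^2d$ with $d=(1,0,0,-2)$. One has $\|d\|^2=\frac{26}3$ and $(v,d)=\frac{14}3m^2-8E^2$. Dropping the component of $\mathcal A$ along $v$ gives
\begin{equation}
\|\mathcal A\|^2\ge|c|^2k^4\Big[\|d\|^2-\frac{(v,d)^2}{\|v\|^2}\Big]
=\frac29|c|^2k^4\,\frac{24E^4+102E^2m^2+19m^4}{8E^4-6E^2m^2+3m^4}.
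\label{normmin}
\end{equation}
This is Eq.~\eqref{singlet}. Equality holds for the value of $b$ at which $(v,\mathcal A)=0$.

The numerator of $F'$ is $960x^2+160x-420$, so $F$ increases from $1/29$ at threshold. For $\phi\phi$ it equals 4.4\% at 2297 MeV, 4.6\% at 2345 MeV, and 6.8\% at 2800 MeV. The bound holds separately at each energy and in each channel. The limit of 7\% therefore survives form factors, flavor breaking in $b$ and $c$, and averaging over any line shape below 2.8 GeV.

\subsection{The extended Linear Sigma Model}
\noindent
We begin with $\lambda_2=\lambda_3=0$, the case of Ref.~\cite{VJPG}. At $M=2210$ MeV, Eqs.~\eqref{celsm} and \eqref{rates} give
\begin{equation}
\frac{\Gamma_{\rho\rho}}{\Gamma_{\pi\pi}}=\frac{k_\rho}{2y_\pi^4k_\pi^5}\Big(15+\frac{10k_\rho^2}{m_\rho^2}+\frac{2k_\rho^4}{m_\rho^4}\Big)=\frac{0.788\times27.46}{2\times1.856\times1.584}=3.7 .
\label{corrected}
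\end{equation}
The same expression follows from Eqs.~(14), (15) and Table~I of Ref.~\cite{VJPG}. Relative to $\pi\pi$, we obtain $3.7,\,3.1,\,1.2,\,0.41$ for $\rho\rho$, $K^*\bar K^*$, $\omega\omega$, $\phi\phi$. Table~II of that work lists $55,\,46,\,18,\,6$, which are too large by a common factor of 15. Its $K\bar K/\pi\pi$ and $\eta\eta/\pi\pi$ ratios are reproduced. Its $a_1\pi$ coefficient should be $2y_\pi^2$ instead of $y_\pi^2/2$, and we find $a_1\pi/\pi\pi=1.1$.

With all three operators present, $\rho\rho/\pi\pi$ can take any value. One relation survives, however. Eliminating $\lambda_2$ from Eq.~\eqref{celsm} yields
\begin{equation}
g_\pi+r\,g_a=\zeta\,c,\qquad r=\frac{y_\pi m_a}{Z_\pi^2-1}=0.748,\qquad\zeta=\frac{Z_\pi^2y_\pi^2m_\rho^2}{Z_\pi^2-1}=1.244 .
\label{sumrule}
\end{equation}
Since the singlet wave measures $|c|$, this is a relation among observables. \emph{For all $\lambda_1,\lambda_2,\lambda_3$, the largest of the three numbers}
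\begin{equation}
\sqrt{\Gamma_{\pi\pi}},\qquad r\sqrt{\Gamma_{a_1\pi}/Q},\qquad\zeta\sqrt{3(k_\pi/k_\rho)^5\,\Gamma_{\rho\rho}(^1D_2)}
\end{equation}
\emph{equals the sum of the other two.}

It also bounds the four-pion modes from below. Eq.~\eqref{normmin} states that $\Gamma_{\rho\rho}/\Gamma_{\pi\pi}\ge Nc^2/g_\pi^2$ with $N=(k_\rho/k_\pi)^5/(3F)$. The Cauchy-Schwarz inequality applied to Eq.~\eqref{sumrule} then gives
\begin{equation}
\frac{\Gamma_{\rho\rho}+\Gamma_{a_1\pi}}{\Gamma_{\pi\pi}}\ge\Big(\frac{\zeta^2}{N}+\frac{r^2}{Q}\Big)^{-1}.
\end{equation}
At 2210 MeV, $N=0.870$ and $Q=2.36$, so the ratio exceeds 0.49. If $\lambda_1\lambda_3\ge0$, then $\|\mathcal A\|\ge|c|\,\|u\|$. In that case $N$ may be replaced by $3k_\rho\|u\|^2/(2k_\pi^5)=2.46$, and the ratio exceeds 1.15.

\subsection{Comparison with the candidates}
\noindent
We use the PDG data \cite{PDG}, with decay ratios as compiled in Ref.~\cite{VJPG}. For $f_2(1950)$ these are
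\[
K\bar K/\pi\pi\sim0.8,\qquad\eta\eta/\pi\pi=0.14\pm0.05,\qquad4\pi/\eta\eta>200 .
\]
Two-photon data provide a further test. The PDG attributes $\Gamma_{\gamma\gamma}\Gamma_{K\bar K}/\Gamma=122\pm4\pm26$ eV \cite{Abe} to this state. With $M=1936$ MeV and $\Gamma=464$ MeV, its Breit-Wigner peak in $\gamma\gamma\to\omega\omega$ has the height
\begin{equation}
\sigma_{\omega\omega}=\frac{40\pi}{M^2}\frac{\Gamma_{\gamma\gamma}\Gamma_{\omega\omega}}{\Gamma^2}=(3.4\pm0.7)\,\text{nb}\times\frac{\Gamma_{\omega\omega}}{\Gamma_{K\bar K}} .
\label{sigma}
\end{equation}
Belle measures a peak of $5.30\pm0.42$ nb at 1.91 GeV, summed over spins, with a 13\% systematic error \cite{Belle}.

\begin{itemize}
\item \emph{$f_2(1950)$ with the single operator of Ref.~\cite{VJPG}.} We find $\rho\rho/\pi\pi=4.1$, $a_1\pi/\pi\pi=0.89$, and $\eta\eta/\pi\pi=0.081$. Thus $(\rho\rho+a_1\pi)/\eta\eta\simeq62$, instead of the quoted $>700$, and the agreement with the $4\pi$ datum is lost. Eq.~\eqref{sigma} gives 14 nb. The uncorrected ratios would give about 200 nb.

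\item \emph{$f_2(1950)$ in the tower models.} Both $PP$ ratios of Table~\ref{tab2} are close to the data. However, $(\rho\rho+a_1\pi)/\eta\eta$ cannot exceed about 180. For $\kappa=1$ one also has $\sigma_{\omega\omega}\ge8.7\pm1.9$ nb. The $4\pi$ datum thus pulls toward the upper end of Eq.~\eqref{main}, while the two-photon data pull toward the lower end.

\item \emph{$f_2(1950)$ with the complete Lagrangian \eqref{Lelsm}.} Let $X_i=\Gamma_i/\Gamma_{\pi\pi}$ and $t=\lambda_1y_\pi^2/g_\pi$. Using $g_\eta=g_\pi\cos^2\beta_P+g_{\eta_S}\sin^2\beta_P$, Eqs.~\eqref{celsm}, \eqref{rates}, and \eqref{normmin} give
\begin{align}
X_{K\bar K}&=0.655\,(1.135-0.430t)^2, & X_{\eta\eta}&=0.1336\,(1.110-0.330t)^2,\nonumber\\
X_{a_1\pi}&=0.892\,(2.921t-1.921)^2, & X_{\rho\rho}&\ge0.730\,t^2 .
\label{tfam}
\end{align}
At $t=0.07$ one has $X_{K\bar K}=0.80$ and $X_{\eta\eta}=0.16$. A sufficiently large $\lambda_3$ then reproduces all three strong-decay data, but requires $X_{\rho\rho}\gtrsim29$. Since $\Gamma_{\omega\omega}=\Gamma_{\rho\rho}/3$ for $m_\omega=m_\rho$, this implies $\sigma_{\omega\omega}\gtrsim41$ nb.

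No other couplings remove the excess. Suppose only that $X_{\rho\rho}+X_{a_1\pi}>200X_{\eta\eta}$ and that $X_{\eta\eta}\le0.24$, two standard deviations above the measurement. The latter means $-0.7\le t\le7.43$. On $[-0.7,1.6]$ the concave quadratic $200X_{\eta\eta}-X_{a_1\pi}-14X_{K\bar K}$ is positive, because its endpoint values are 15.1 and 0.46. On $[1.6,7.43]$ the ratio $0.730\,t^2/X_{K\bar K}$ rises from 14.3 to a pole and then falls to 14.5. In both ranges $X_{\rho\rho}>14X_{K\bar K}$, so $\sigma_{\omega\omega}\gtrsim16$ nb, three times the measured peak.

\item \emph{$f_2(2300)$ and $f_2(2340)$.} Their $^1D_2$ fractions in $\phi\phi$ are $69^{+16}_{-27}\%$ and $59^{+21}_{-19}\%$ \cite{Etkin,PDG}. These exceed the 7\% limit by 2.3 and 2.7 times the quoted errors. No choice of couplings, background, or profile can reduce the discrepancy.

\item \emph{Other states.} The $^1D_2$ fraction of $f_2(2010)$, $2^{+2}_{-1}\%$ \cite{Etkin}, respects Eq.~\eqref{singlet}. We have nothing to add to the discussion of $f_2(1910)$, $f_2(2150)$, and $f_J(2220)$ in Ref.~\cite{VJPG}.
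\end{itemize}

\section{Discussions}
\label{sec4}
\noindent
Two points deserve comment: the relation between the frameworks, and the limits of the analysis.

First, the corrected value 3.7 lies below the interval of Table~\ref{tab2}. To see why, set $W\propto\delta(z-z_0)$ in Eq.~\eqref{L5}, with $z_0=1-Z_\pi^{-2}$. Only one vector and one axial-vector mode remain. They are piecewise linear, and $m_a=Z_\pi m_\rho$. If $T$ equals $c$, $b$, and $\lambda_2$ for $z<z_0$, $z=z_0$, and $z>z_0$, then $g_\pi=z_0c+(1-z_0)\lambda_2$. This is Eq.~\eqref{celsm} for an eLSM with $y_\pi^2m_\rho^2=z_0$. Keeping only $\lambda_1$ thus describes a glueball confined to the ultraviolet region $z<z_0$. A ground state instead peaks in the infrared. The field-strength coupling $b$, absent in Ref.~\cite{VJPG}, is what produces our lower bound.

Second, all results refer to an unmixed glueball and treat the decay products as narrow. Eq.~\eqref{main} does not cover holographic models with a bulk scalar field. Derivative structures beyond Eq.~\eqref{Leff} would modify both Eqs.~\eqref{main} and \eqref{singlet}. Ratios between strange and nonstrange channels neglect explicit flavor breaking at the vertex. The bounds are necessary conditions only, since a quarkonium may satisfy them too.

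The assessment of $f_2(1950)$ needs three further assumptions:
\begin{itemize}
\item the PDG entries describe a single state;
\item the $4\pi$ mode is saturated by $\rho\rho$ and $a_1\pi$, rather than by $a_2\pi$ or $f_2(1270)\pi\pi$;
\item there is no strong destructive interference in $\gamma\gamma\to\omega\omega$.
\end{itemize}
Likewise, the $\phi\phi$ fractions come from one experiment. We therefore regard the discrepancies as tensions and not as exclusions.

\section{Conclusions}
\label{sec5}

\begin{table}[h]
\begin{tabular}{|c|l|}\hline
Resonance & Status as a pure tensor glueball\\\hline\hline
$f_2(1950)$ & $PP$ ratios can be reproduced; $4\pi$ and two-photon data are not fitted together\\\hline
$f_2(2010)$ & Passes the spin-singlet test; the required $\rho\rho$ and $K^*\bar K^*$ modes are not listed\\\hline
$f_2(2300)$ & Spin-singlet fraction above the bound by about $2.3\sigma$\\\hline
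$f_2(2340)$ & Spin-singlet fraction above the bound by about $2.7\sigma$\\\hline
\end{tabular}
\caption{Candidates tested in this work, under the assumptions of Sec.~\ref{sec4}.}
\label{tab3}
\end{table}

\noindent
We have proved optimal upper and lower bounds on the $VV/\pi\pi$ ratios of the tensor glueball in a class of chiral models. For the standard backgrounds and any monotonic profile, $\rho\rho/\pi\pi$ lies between 6.4 and 25.7 at 2210 MeV. The dominance of vector pairs, found earlier model by model, follows there from two monotonicity properties. In the eLSM, the single-operator ratio is 3.7, and the prediction that remains for general couplings is Eq.~\eqref{sumrule}.

The comparison with data is collected in Table~\ref{tab3}. It does not identify the tensor glueball, but it removes the agreement on which the preference for $f_2(1950)$ partly rested.

Two measurements would be especially useful. A new determination of the $^1D_2$ fraction of $f_2(2340)$ in $J/\psi\to\gamma\phi\phi$ would test Eq.~\eqref{singlet} without any absolute normalization. A measurement of $\omega\omega/\pi\pi$ near 2.4 GeV would separate the tower models, where it lies between 2.3 and 9.4, from the constituent-gluon model \cite{Qian}, where it is about 30.

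\end{document}
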